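\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Env}{Env}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\Ann}{Ann}
\def\N{\mathbb N}
\def\B{\mathfrak B}
\def\C{\mathcal C}
\def\bI{b_{\mathrm I}}
\def\bIII{b_{\mathrm{III}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Injective modules and resolutions]{Injective modules and minimal injective resolutions over Leavitt path algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
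Let $E$ be a finite graph and $K$ a field. We classify all injective modules over the Leavitt path algebra $L=L_K(E)$, and we determine the terms of the minimal injective resolution of every $L$-module of countable dimension. No restriction is placed on the cycles of $E$. When $L$ is purely infinite simple, the quotient of the injective envelope of $M$ by $M$ is one and the same module for all Chen simple modules $M$ and all nonzero finitely presented modules $M$.
\end{abstract}

\maketitle

\section{Introduction}

Over a commutative noetherian ring, the theory of Matlis \cite{Mat} tells us what the injective modules are, and Bass numbers tell us how often each one occurs in a minimal injective resolution. Over a Leavitt path algebra $L=L_K(E)$, both questions have been answered only for special modules or special graphs.

Abrams, Mantese and Tonolo \cite{AMT19} showed that the Pr\"ufer module of a closed path $c$ is injective exactly when $c$ is a maximal cycle. After treating the Jacobson algebra \cite{AMT21}, they used formal series to build the injective envelopes of simple left ideals \cite{AMTI} and of the simple modules attached to exclusive cycles \cite{AMTII}, for arbitrary graphs. Colpi, Mantese and Tonolo \cite{CMT} listed the indecomposable injective modules over the Jacobson algebra. These results do not reach simple modules that live on intersecting cycles. The envelope of the Chen module of a loop in the rose with two petals is singled out as an open case in \cite{AMTII}.

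Here we address both questions for every finite graph and every field. Theorem~\ref{thm:class} classifies all injective $L$-modules. Each is a finite sum of modules of formal series, indexed by the strongly connected components of $E$ that are sinks or contain a cycle. Sinks and exclusive cycles behave as in Matlis theory. Every other component contributes a multiplicity function on a Boolean algebra, which we compute and which does not depend on the component.

Our main result, Theorem~\ref{thm:main}, determines the quotient $\Env(M)/M$ of the injective envelope of any module $M$ of countable dimension, in particular of any simple module. As $L$ is hereditary, this gives all terms of the minimal injective resolution. The quotient remembers very little of $M$: only which vertices annihilate $M$, and the groups $\Ext^1(T,M)$ for finitely presented simple modules $T$. For $L$ purely infinite simple we deduce an exact sequence
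\[0\longrightarrow M\longrightarrow \Env(M)\longrightarrow \Env(L)/L\longrightarrow 0\]
for every Chen module $M$ and every nonzero finitely presented module $M$ (Corollary~\ref{cor:pis}). This applies to the open case just mentioned. We identify the quotient and all its multiplicities, but we do not give a formula for the extension class.

Formal series enter as in \cite{AMT21,AMTI,AMTII}, now with arbitrary modules as coefficients. The multiplicity theory is modelled on that of Goodearl and Boyle \cite{GB} (see also \cite{GW}), written in the language of natural classes \cite{DZ}; countable dimension lets us exclude type~II and find the Boolean algebra. The main result rests on a construction of very large essential extensions (Proposition~\ref{prop:generic}), combined with the structure theory of finitely presented modules due to Ara and Brustenga \cite{AB}.

Section~\ref{sec:general} deals with arbitrary algebras of countable dimension. Section~\ref{sec:series} introduces the series modules, and Section~\ref{sec:class} contains the classification. The main theorem is stated in Section~\ref{sec:main} and reduced there to two embedding results, which are proved in Section~\ref{sec:proof}. Section~\ref{sec:Chen} applies it to Chen modules.

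Modules are left modules, ``countable'' includes ``finite'', and $X^{(\kappa)}$ is a direct sum of $\kappa$ copies of $X$. We put $\Sigma M=\Env(M)/M$ and
\[\lambda=|K|^{\aleph_0}.\]
By the Erd\H os--Kaplansky theorem, $\lambda$ is the dimension of $K^{\N}$, and so of $K^{\N}/K^{(\N)}$.

\section{Injective modules over algebras of countable dimension}\label{sec:general}

Throughout this section $R$ is a unital $K$-algebra of countable dimension. It has at most $\lambda$ left ideals. Write $X\preceq Y$ if $X$ embeds in $\Env(Y)$. Two modules are \emph{orthogonal} if they have no isomorphic nonzero submodules. A module is \emph{square-free} if it contains no $Y\oplus Y$ with $Y\neq0$. We use the following standard facts.

\begin{itemize}
\item[(F1)] Every nonzero submodule of $\Env(\bigoplus Y_i)$ has a nonzero submodule that embeds in some $Y_i$.
\item[(F2)] If $X\preceq Y\preceq X$, then $\Env(X)\cong\Env(Y)$ \cite{Bum}.
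\item[(F3)] A directly finite injective module, in particular a square-free one, cancels from direct sums \cite[Chapter 1]{MM}.
\item[(F4)] The \emph{natural classes}, that is, the classes closed under submodules, direct sums and injective envelopes, form a complete Boolean algebra $\B(R)$ \cite{DZ}. The complement $b^\perp$ consists of the modules orthogonal to all members of $b$. An injective module $I$ has a maximal submodule $I(b)$ in $b$, which is injective and unique up to isomorphism. If $b$ is the join of pairwise disjoint $b_i$, then $I(b)\cong\Env(\bigoplus I(b_i))$.
\end{itemize}

Let $[X]$ be the natural class generated by $X$. Let $\bI$ be the class generated by all square-free modules. Its complement $\bIII$ consists of the modules with no nonzero square-free submodule.

The first lemma allows us to argue as if $K$ were countable. Given a module $X$ of countable dimension, fix bases of $R$ and $X$. Choose a countable elementary subfield $K_0$ of $K$ containing all structure constants. Then $R=R_0\otimes_{K_0}K$ and $X=X_0\otimes_{K_0}K$, where $R_0$ and $X_0$ are countable.

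\begin{lemma}\label{lem:core}
Let $Y_0$ be an $R_0$-submodule of $X_0$. Every nonzero $R$-submodule of $Y_0\otimes K$ contains a copy of $Ry$ for some $0\ne y\in Y_0$.
\end{lemma}

\begin{proof}
In the given submodule choose $x=\sum_{i=1}^n y_i\otimes k_i\neq0$ with $n$ minimal. For $a\in R_0$, minimality shows that the $ay_i$ are either all zero or linearly independent over $K_0$. So the $y_i$ have a common annihilator $I_0$ in $R_0$, and $\Ann_R(x)\supseteq I_0\otimes K=\Ann_R(y_1)$.

Suppose that the inclusion is strict. Then there are $a_1,\dots,a_m\in R_0$, independent modulo $I_0$, and $0\neq l\in K^m$ with $\sum_{i,j}a_jy_i\otimes k_il_j=0$. This is a finite system of equations in $k$ and $l$ with coefficients in $K_0$. Hence it has a solution $k'\neq 0$, $l'\neq0$ over $K_0$. Then $a=\sum l_j'a_j\notin I_0$ and $\sum k_i'ay_i=0$, a contradiction. Thus $Rx\cong Ry_1$.
\end{proof}

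\begin{lemma}\label{lem:noII}
If $X\in\bIII$ has countable dimension, then $X^{(\aleph_0)}\preceq X$.
\end{lemma}

\begin{proof}
In an injective module belonging to $\bIII$, a maximal independent family of submodules of the form $Y\oplus Y$ has essential sum. So we can find injective modules $H_j$ with $H_0=\Env(X)$ and $H_j\cong H_{j+1}\oplus H_{j+1}$. Note that $\bigoplus_{j\ge2}H_j$ embeds in $H_1$.

We may assume $X\neq0$. List the nonzero elements of $X_0$ as $x_2,x_3,\dots$, and choose $y_j\in R_0x_j$ recursively. If $R_0x_j$ meets $\sum_{i<j}R_0y_i$ nontrivially, put $y_j=0$. Otherwise, since $Rx_j\subseteq H_0\cong H_j^{2^j}$, (F1) and Lemma~\ref{lem:core} give $y_j\neq0$ such that $Ry_j$ embeds in $H_j$. The sum of the $R_0y_j$ is direct and essential in $X_0$. Hence $\bigoplus Ry_j$ is essential in $X$, even as an $R_0$-submodule. Therefore $X\preceq H_1$, and so $X\oplus X\preceq X$. By (F2) we have $H_0\cong H_0\oplus H_0$, and the claim follows by iteration.
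\end{proof}

Fix a maximal family $(X_i)$ of pairwise orthogonal nonzero cyclic modules, each of which is square-free or belongs to $\bIII$. Every nonzero module has a nonzero cyclic submodule of one of these two kinds, so $\bigvee[X_i]=1$. Put $Z=\Env(\bigoplus X_i)$. If $b\le[X_i]$, then $Z(b)$ has an essential submodule of countable dimension.

\begin{definition}
A \emph{multiplicity function} is a family $(b_\kappa)$ of pairwise disjoint elements of $\B(R)$, indexed by the nonzero cardinals, such that $b_\kappa\le\bI$ whenever $\kappa$ is finite.
\end{definition}

\begin{proposition}\label{prop:mult}
The assignment $(b_\kappa)\mapsto\Env\big(\bigoplus_\kappa Z(b_\kappa)^{(\kappa)}\big)$ is a bijection from multiplicity functions to isomorphism classes of injective modules.
\end{proposition}

\begin{proof}
We first claim that $Z(b)\preceq Y$ whenever $b\le[X_i]$ and $b\le[Y]$.

Suppose that $X_i$ is square-free. Take a maximal monomorphism from a submodule $Z'$ of $Z(b)$ into $Y$. If $Z'$ is not essential, some nonzero $U\subseteq Z(b)$ with $U\cap Z'=0$ embeds in $Y$. The images of $U$ and $Z'$ meet trivially, since $Z(b)$ is square-free. This contradicts maximality.

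Suppose instead that $X_i\in\bIII$. Then $Z(b)$ has an essential submodule which is a countable direct sum of cyclic modules embedding in $\Env(Y)(b)$. The sum $Y'$ of their images has countable dimension and lies in $\bIII$. Hence $Z(b)\preceq Y'^{(\aleph_0)}\preceq Y'\preceq Y$ by Lemma~\ref{lem:noII}. The claim is proved.

Now let $I$ be injective and $0\ne b\le[X_i]$. A maximal independent family of copies of $Z(b)$ gives $I(b)=\Env(Z(b)^{(\kappa)})\oplus Y$ with $\kappa\geq0$. By the claim and maximality, $c=b\wedge[Y]^\perp$ is nonzero. Moreover $I(c)\cong\Env(Z(c)^{(\kappa)})$. If $c\le\bIII$, Lemma~\ref{lem:noII} allows us to replace a finite nonzero $\kappa$ by $\aleph_0$. Thus the elements $c$ on which $I$ has such a constant multiplicity are dense in $\B(R)$. Take a maximal disjoint family of them, and let $b_\kappa$ be the join of those of multiplicity $\kappa$. This proves surjectivity.

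If two different functions give isomorphic modules, then $\Env(Z(b)^{(\kappa)})\cong\Env(Z(b)^{(\kappa')})$ for some $0\neq b\le[X_i]$ and $0<\kappa<\kappa'$. The left side has an essential submodule of dimension at most $\kappa+\aleph_0$, so $\kappa'\le\aleph_0$. Then $\kappa$ is finite and $Z(b)$ is square-free, which contradicts (F3).
\end{proof}

Let $\mathbf 2$ be the two-element Boolean algebra. Let $\C$ be the Cohen algebra, the completion of the countable atomless Boolean algebra.

\begin{lemma}\label{lem:upper}
The part of $\B(R)$ below $\bI$, and the part below $\bIII$, each have the form $\mathbf 2^{\alpha}\times\C^{\beta}$ with $\alpha,\beta\le\lambda$.
\end{lemma}

\begin{proof}
There are at most $\lambda$ modules $X_i$. By Lemma~\ref{lem:core}, the part below $[X_i]$ has a countable dense subset. So it has countably many atoms, and its atomless part is trivial or isomorphic to $\C$.
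\end{proof}

For a natural class $b$, put $W(b)=\Env(\bigoplus_N N^{(\lambda)})$, where $N$ runs over the isomorphism classes of cyclic modules in $b$.

\begin{lemma}\label{lem:W}
Let $I$ be an injective module of dimension at most $\lambda$ which contains a copy of $N^{(\lambda)}$ for each cyclic $N\in b$. Then $I(b)\cong W(b)$.
\end{lemma}

\begin{proof}
The module $I(b)$ is an essential extension of a direct sum of at most $\lambda$ cyclic modules, so $I(b)\preceq W(b)$. Conversely, each $N^{(\lambda)}$ embeds in $I(b)$, and a submodule of dimension less than $\lambda$ meets some summand $N$ of $N^{(\lambda)}$ trivially. So a recursion of length $\lambda$ embeds $\bigoplus_NN^{(\lambda)}$ in $I(b)$. Apply (F2).
\end{proof}

The next result supplies the embeddings required by Lemma~\ref{lem:W}.

\begin{proposition}\label{prop:generic}
Let $M$ be a module of countable dimension and $e\in R$ an idempotent. Let $N=Re/P$ be a module none of whose nonzero submodules is annihilated by $e$. Assume the following.
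\begin{itemize}
\item[$(*)$] For every finite-dimensional subspace $U\subseteq eRe$, every $g\in U\setminus P$ and every finitely generated submodule $P'\subseteq P$, there are $a\in R$ and $\chi\in\Hom_R(P,M)$ with $aU\subseteq P$, $\chi(P')=0$ and $\chi(ag)\neq0$.
\end{itemize}
Then $N^{(\lambda)}$ embeds in $\Sigma M$.
\end{proposition}

\begin{proof}
Write $eRe=\bigcup_{j\geq1} U_j$ and $M=\bigcup_{j\geq1} M_j$ as increasing unions of finite-dimensional subspaces. Write $P=\bigcup_{j\geq1} P_j$ as an increasing union of finitely generated submodules. We construct $\psi_j\in\Hom_R(P,M)$ and finite sets $S_j\subseteq\{a\in R: aU_j\subseteq P\}$ with two properties.
\begin{itemize}
\item[(a)] $\psi_j$ vanishes on $P_j$, and on $S_iU_i$ for all $i<j$.
\item[(b)] If $m\in M_j$ and $g_1,\dots,g_j\in U_j$ satisfy
\begin{equation}\label{eq:test}
am+\sum_{i\le j}\psi_i(ag_i)=0
\end{equation}
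for all $a\in S_j$, then $g_j\in P$.
\end{itemize}

At stage $j$, start from $\psi_j=0$ and $S_j=\emptyset$. Suppose that the current equations \eqref{eq:test} have a solution $z=(m,g_1,\dots,g_j)$ with $g_j\notin P$. Apply $(*)$ to $U_j$, $g_j$ and the submodule generated by $P_j$ and all $S_iU_i$ with $i\le j$. We obtain $a$ and $\chi$. For at least one of the maps $\psi_j$ and $\psi_j+\chi$, the tuple $z$ violates \eqref{eq:test} for this $a$. Take that map as the new $\psi_j$, and add $a$ to $S_j$. The previous equations are unchanged, because $\chi$ vanishes on the previous $S_jU_j$. So the solution space, a subspace of $M_j\oplus U_j^{\,j}$, has become strictly smaller. After finitely many repetitions (b) holds.

By (a), the sum $\varphi_c=\sum_jc_j\psi_j$ defines a homomorphism $P\to M$ for each scalar sequence $c=(c_j)$. Choose a set $\Lambda$ of $\lambda$ sequences which are linearly independent modulo the finitely supported ones. For $f\in Re$, let $f^{(c)}$ denote $f$ placed in coordinate $c$ of $(Re)^{(\Lambda)}$. Put
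\[X=\big(M\oplus(Re)^{(\Lambda)}\big)\big/\big\langle\, p^{(c)}-\varphi_c(p): p\in P,\ c\in\Lambda\,\big\rangle .\]
Then $M\subseteq X$ and $X/M\cong N^{(\lambda)}$. It remains to show that $M$ is essential in $X$.

Suppose that $X'\neq0$ is a submodule with $X'\cap M=0$. It embeds in $N^{(\lambda)}$, so by (F1) it contains some $x=ex\neq0$. Write
\[x=m+\sum_{t=1}^kf_t^{(c^t)},\]
where $m\in M$, the $c^t\in\Lambda$ are distinct, and the $f_t\in eRe$ do not all lie in $P$. Put $g_i=\sum_tc^t_if_t$. Apply a linear functional that kills $P$ but not every $f_t$. The independence of the $c^t$ then shows that $g_i\notin P$ for infinitely many $i$.

Choose $j$ with $g_j\notin P$, $m\in M_j$ and all $f_t\in U_j$. For $a\in S_j$, property (a) gives
\[ax=am+\sum_t\varphi_{c^t}(af_t)=am+\sum_{i\le j}\psi_i(ag_i).\]
This element lies in $X'\cap M=0$, contradicting (b).
\end{proof}

\section{Series modules over Leavitt path algebras}\label{sec:series}

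From now on $E=(E^0,E^1,s,r)$ is a finite graph and $L=L_K(E)$. Thus $L$ is generated by orthogonal idempotents $v\in E^0$ and elements $e=s(e)er(e)$, $e^*=r(e)e^*s(e)$ for $e\in E^1$. The relations are $e^*e'=\delta_{e,e'}r(e)$, and $v=\sum_{s(e)=v}ee^*$ for each $v$ which is not a sink. See \cite{AAS} for background.

The ring $L$ is hereditary \cite[Theorem 3.5]{AMP}. Hence finitely generated submodules of finitely presented modules are finitely presented, and projective modules are direct sums of finitely generated ones \cite{Alb}. Let $O\subseteq L$ be the path algebra generated by the vertices and the ghost edges. We need the following facts from \cite[\S4 and Proposition 5.9]{AB}.
\begin{itemize}
\item[(AB1)] Every finitely presented $L$-module has a finitely generated projective submodule with quotient of finite length.
\item[(AB2)] $L$ is flat as a right $O$-module, and every finitely presented $L$-module of finite length is $L\otimes_OT_0$ for a finite-dimensional $O$-module $T_0$.
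\end{itemize}

By a \emph{component} of $E$ we mean a strongly connected component $D=(D^0,D^1)$ which is a sink or contains a cycle. Put $A_D=L_K(D)$ and $e_D=\sum_{v\in D^0}v$. There are three possibilities \cite{AAS}.
\begin{itemize}
\item $D$ is a sink, and $A_D=K$.
\item $D$ is a single cycle of length $n$, and $A_D\cong M_n(K[x,x^{-1}])$.
\item $D$ contains at least two cycles, and $A_D$ is purely infinite simple. We call such a component \emph{wild}.
\end{itemize}

An \emph{exit} of $D$ is an edge $f\notin D^1$ with $s(f)\in D^0$. An \emph{entrance} is either a vertex of $D$, or a path of positive length whose last vertex, and no other, lies in $D$. For $n\geq0$ put
\[\pi_n=\sum_{|\alpha|<n,\ f}\alpha ff^*\alpha^*,\]
where $\alpha$ runs over paths in $D$ and $f$ over exits. The $\pi_n$ form an increasing sequence of idempotents. If $D$ is not a sink, then
\begin{equation}\label{eq:pi}
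e_D-\pi_n=\sum_{\alpha\text{ in }D,\ |\alpha|=n}\alpha\alpha^* .
\end{equation}

\begin{definition}
For an $A_D$-module $N$, put
\[D[N]=\bigoplus_p p\otimes r(p)N\ \subseteq\ D[[N]]=\prod_p p\otimes r(p)N,\]
where $p$ runs over the entrances of $D$. We identify $N$ with the part indexed by the vertices of $D$. A vertex $v$ acts as the projection onto the terms with $s(p)=v$. For $e\in D^1$, the elements $e,e^*$ act on $N$ as given and kill the other terms. For $e\notin D^1$, put $e(p\otimes n)=ep\otimes n$ when $r(e)=s(p)$, put $e^*(ep\otimes n)=p\otimes n$, and let $e$ and $e^*$ kill the remaining terms.
\end{definition}

The defining relations of $L$ hold term by term, so both spaces are $L$-modules. Exits of $D$ and their ghosts act as zero. For an $L$-module $M$ put
\[\soc_DM=\{x\in e_DM:\ f^*\alpha^*x=0\text{ for all paths $\alpha$ in $D$ and exits $f$}\}.\]
This space is stable under $e$ and $e^*$ for $e\in D^1$, and is an $A_D$-module.

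\begin{lemma}\label{lem:series}
Let $N$ be an $A_D$-module and $M$ an $L$-module.
\begin{enumerate}
\item Every nonzero submodule of $D[[N]]$ meets $N=e_DD[[N]]$ nontrivially.
\item $\soc_DD[[N]]=N$, and $\soc_CD[[N]]=0$ for components $C\neq D$.
\item $\Hom_L(D[N],M)\cong\Hom_{A_D}(N,\soc_DM)$.
\item If $N$ is injective, then so is $D[[N]]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Multiplication by $p^*$ extracts the coefficient of $p$ from a series, which gives (1). An entrance of $D$ starting in $C\neq D$ has the form $\alpha fp'$ with $\alpha$ in $C$ and $f$ an exit of $C$. This gives (2). For (3), a map $h:N\to\soc_DM$ extends uniquely, by $p\otimes n\mapsto p\,h(n)$.

For (4), consider the $A_D$-module $q(M)=e_DM/\bigcup_n\pi_nM$. The functor $q$ is exact, because the $\pi_n$ are increasing idempotents. A map $h:q(M)\to N$ defines the $L$-linear map $m\mapsto\sum_pp\otimes h(p^*m)$. Conversely, an $L$-linear map $M\to D[[N]]$ kills each $\pi_nM$, and it is recovered by this formula from its restriction to $e_DM$. Hence $\Hom_L(-,D[[N]])\cong\Hom_{A_D}(q(-),N)$ is exact.
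\end{proof}

\begin{proposition}\label{prop:env}
For every $L$-module $M$, the canonical map $\bigoplus_DD[\soc_DM]\to M$ is an essential monomorphism, and
\[\Env(M)\cong\bigoplus_DD[[\Env(\soc_DM)]].\]
Moreover $\soc_D\Env(M)$ is an injective envelope of $\soc_DM$, and a vertex which annihilates $M$ also annihilates $\Env(M)$.
\end{proposition}

\begin{proof}
Let $X\neq0$ be a module. Choose a vertex $v$ with $vX\neq0$ such that every vertex $u$ reachable from $v$ with $uX\neq0$ connects back to $v$. The relation $v=\sum ee^*$ shows that $v$ is a sink or lies on a cycle. So $v$ belongs to a component $D$, and $\soc_DX=e_DX\neq0$.

By Lemma~\ref{lem:series}(2), the canonical map induces an isomorphism on each $\soc_D$. The previous paragraph, applied to its kernel and to the submodules of $M$, shows that it is an essential monomorphism. Parts (1) and (4) of the lemma show that $D[[\Env(N)]]$ is an envelope of $D[N]$. The formula and the statement about $\soc_D$ follow.

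Finally, every vertex of $D$ generates $A_D$ as an ideal. So for $N\neq0$, a vertex acts nontrivially on $D[N]$ if and only if it connects to $D$. The same is true of $D[[\Env(N)]]$.
\end{proof}

\section{The classification of the injective modules}\label{sec:class}

Proposition~\ref{prop:env} reduces the classification to the algebras $A_D$. For a wild component we shall see that the bounds of Lemma~\ref{lem:upper} are attained. Let $F=K\langle t_0,t_1,\dots\rangle$ be the free algebra of countably infinite rank. The next construction is related to the indicator function modules of \cite{PR}.

\begin{lemma}\label{lem:Phi}
Let $D$ be wild. There is a functor $\Phi$ from $F$-modules to $A_D$-modules, which preserves inclusions and direct sums, with a natural embedding of vector spaces $X\subseteq\Phi(X)$. For each nonzero submodule $Y$ of $\Phi(X)$, the space $Y\cap X$ is a nonzero $F$-submodule of $X$, and $\Phi(Y\cap X)\subseteq Y$. The isomorphism class of $Y\cap X$ depends only on that of $Y$.
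\end{lemma}

\begin{proof}
Fix $v\in D^0$. The closed paths based at $v$ form a free monoid on those which return to $v$ only once, and there are two distinct such generators $c$ and $d$. Put $g_i=d(cd)^id$ for $i\geq0$. None of the paths $c,g_0,g_1,\dots$ is an initial segment of another. Let $\mathcal W$ be the monoid they freely generate. Put $t(c)=1$, $t(g_i)=t_i$ and $t(w_1\cdots w_k)=t(w_k)\cdots t(w_1)$.

Consider the functions $\xi$ from the paths of $D$ to $X$, modulo those that vanish on all sufficiently long paths. A vertex acts by restricting to the paths that start there. Set $(e^*\xi)(\alpha)=\xi(e\alpha)$ and $(e\xi)(e\alpha)=\xi(\alpha)$, with all other values zero. This defines an $A_D$-module.

For $x\in X$ define $\xi_x(\delta)=t(\delta)x$ if $\delta\in\mathcal W$, and $\xi_x(\delta)=0$ otherwise. As $\xi_x(c^n)=x$ for all $n$, we may identify $x$ with $\xi_x$. Then $c^*$ fixes $X$ pointwise, and $g_i^*$ acts on $X$ as $t_i$. Let $\Phi(X)=A_DX$. This functor preserves inclusions and direct sums.

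Each $g_i$ begins and ends with $d$ and contains no two consecutive letters $c$. This has two consequences. First, $\xi_x(\delta c)=\xi_x(\delta)$ for every path $\delta$ ending at $v$. Second, if $\delta c^2$ is an initial segment of an element of $\mathcal W$, then $\delta c^2\in\mathcal W$; thus $(\delta c^2)^*X\subseteq X$ for all $\delta$.

Every $\eta\in\Phi(X)$ is a finite sum of elements $\alpha\beta^*\xi_x$. Hence $\eta(\gamma c)=\eta(\gamma)$ for all long paths $\gamma$ ending at $v$. Also, for each path $\gamma$ we have $(\gamma c^n)^*\eta\in X$ when $n$ is large. If $\eta\neq0$, choose a long $\gamma$ with $\eta(\gamma)\neq0$. Then $(\gamma c^n)^*\eta$ takes the value $\eta(\gamma)$ on all powers of $c$, so it is a nonzero element of $X$. Taking $\gamma=v$ instead shows that $X$ is exactly the fixed space of $c^*$. So $Y\cap X$ is the fixed space of $c^*$ in $Y$, and the assertions follow.
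\end{proof}

\begin{proposition}\label{prop:boolean}
If $D$ is wild, then the parts of $\B(A_D)$ below $\bI$ and below $\bIII$ are both isomorphic to $(\mathbf 2\times\C)^{\lambda}$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:Phi}, the functor $\Phi$ preserves orthogonality, square-freeness and membership in $\bIII$. It also preserves the property that $[X]$ is an atom, since this means that $X\ne0$ has no two orthogonal nonzero submodules. Likewise it preserves the property that there is no atom below $[X]$.

Let $B$ be the algebra of locally constant $K$-valued functions on the Cantor set, and consider the regular modules of
\[K,\qquad B,\qquad K\langle x,y\rangle,\qquad B\otimes K\langle x,y\rangle .\]
The first two are square-free. The last two lie in $\bIII$, because their nonzero left ideals contain a copy of $K\langle x,y\rangle$, respectively of $\varepsilon B\otimes K\langle x,y\rangle$ for a nonzero idempotent $\varepsilon\in B$. The first and third generate atoms. The second and fourth generate atomless classes, as one sees by cutting with idempotents of $B$.

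Make each of them an $F$-module by letting the $t_{2i+1}$ act through generators of the algebra and the $t_{2i}$ through arbitrary scalars. Different sequences of scalars give orthogonal modules. Applying $\Phi$, we obtain $\lambda$ atoms and $\lambda$ pairwise disjoint nonzero atomless elements below each of $\bI$ and $\bIII$. Disjoint families in $\C$ are countable, so $\alpha=\beta=\lambda$ in Lemma~\ref{lem:upper}.
\end{proof}

\begin{theorem}\label{thm:class}
Let $E$ be a finite graph and $K$ a field. The injective $L_K(E)$-modules are exactly the modules
\[\bigoplus_DD[[N_D]],\]
where $D$ runs over the components of $E$ and each $N_D$ is an injective $A_D$-module. The $N_D$ are unique up to isomorphism. A complete set of invariants for $N_D$, all values of which occur, is the following.
\begin{enumerate}
\item If $D$ is a sink: the dimension of $N_D$.
\item If $D$ is a cycle: the multiplicities of $K(x)$ and of the Pr\"ufer modules in the corresponding $K[x,x^{-1}]$-module.
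\item If $D$ is wild: a multiplicity function on the Boolean algebra $(\mathbf 2\times\C)^\lambda\times(\mathbf 2\times\C)^\lambda$, in which $\bI$ is the identity of the first factor.
\end{enumerate}
\end{theorem}

\begin{proof}
Existence and uniqueness follow from Proposition~\ref{prop:env} and Lemma~\ref{lem:series}. Case (2) is the theorem of Matlis \cite{Mat} together with Morita equivalence. Case (3) follows from Propositions~\ref{prop:mult} and~\ref{prop:boolean}.
\end{proof}

\begin{corollary}
If no two cycles of $E$ intersect, then every injective $L$-module is the envelope of a direct sum of indecomposable ones. These are the modules $D[[K]]$ for the sinks, and for each cycle the series modules with coefficients in $K(x)$ or in a Pr\"ufer module. If two cycles intersect, then some nonzero injective module has no indecomposable summand.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:series}(1), $\bigoplus_i D[[N_i]]$ is essential in $D[[\bigoplus_i N_i]]$. This gives the first part. For the second, take $D$ wild and $N\in\bIII$ nonzero and injective, and consider $D[[N]]$.
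\end{proof}

For the Jacobson algebra this is the list of \cite{CMT}. In the wild case, the isomorphism of Proposition~\ref{prop:boolean} is not canonical. By Lemma~\ref{lem:Phi}, an explicit naming of the atoms would include a classification of the simple modules over every algebra of countable dimension.

\section{The minimal injective resolution}\label{sec:main}

Let $D$ be a component which is not a sink. We call an $A_D$-module \emph{diffuse} if it has no nonzero finitely presented submodule. Equivalently, it is orthogonal to all finitely presented modules, so the diffuse modules form a natural class $b_{\rm dif}$. Put
\[W_D=W(b_{\rm dif}).\]
If $D$ is a cycle, then $A_D$ is noetherian and $W_D=0$. If $D$ is wild, then $W_D\neq0$: for instance, the Chen modules of irrational paths are not finitely presented \cite{AR}, and so are diffuse. Let $\mathcal S_D$ be a set of representatives of the finitely presented simple $A_D$-modules.

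\begin{theorem}\label{thm:main}
Let $E$ be a finite graph, $K$ a field, and $M$ an $L_K(E)$-module of countable dimension. The minimal injective resolution of $M$ has the form
\[0\longrightarrow M\longrightarrow\bigoplus_DD[[\Env(\soc_DM)]]\longrightarrow\bigoplus_DD[[N_D]]\longrightarrow0 .\]
Here $N_D=0$ if $D$ is a sink. For every other component,
\[N_D\cong\Env\big(A_D^{(\nu_D)}\big)\oplus\Env\Big(\bigoplus_{T\in\mathcal S_D}T^{(\mu_T)}\Big)\oplus W_D^{(\varepsilon_D)},\]
where
\begin{enumerate}
\item $\nu_D=\lambda$ if $r(f)M\neq0$ for some exit $f$ of $D$, and $\nu_D=0$ otherwise;
\item $\mu_T$ is the dimension of $\Ext^1_L(D[T],M)$ over $\End(T)$;
\item $\varepsilon_D=1$ if $e_DM\neq0$, and $\varepsilon_D=0$ otherwise.
\end{enumerate}
\end{theorem}

The groups in (2) involve only finitely presented simple modules; for simple modules attached to cycles they are studied in \cite{MT}. The substance of the theorem lies in (1) and (3), which depend on two propositions proved in the next section. In both, $M$ has countable dimension.

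\begin{proposition}\label{prop:exit}
If $r(f)M\neq0$ for some exit $f$ of $D$, then $D[A_D]^{(\lambda)}$ embeds in $\Sigma M$.
\end{proposition}

\begin{proposition}\label{prop:diffuse}
If $D$ is wild and $e_DM\neq0$, then $D[N]^{(\lambda)}$ embeds in $\Sigma M$ for every cyclic diffuse $A_D$-module $N$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}, assuming the two propositions]
As $L$ is hereditary, $\Sigma M$ is injective. By Proposition~\ref{prop:env} the resolution has the stated form, with $N_D=\soc_D\Sigma M$. Since $\Env(M)$ embeds in the injective module $\Hom_K(L,M)$, each $N_D$ has dimension at most $\lambda$.

Suppose that $r(f)M=0$ for all exits $f$ of $D$. Then these vertices also annihilate $\Env(M)$ and $\Sigma M$, so $\soc_D$ is just multiplication by $e_D$ on all three modules. Hence
\begin{equation}\label{eq:noexit}
N_D\cong\Env(\soc_DM)/\soc_DM .
\end{equation}
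In particular $N_D=0$ when $D$ is a sink.

Now let $D$ not be a sink, and write $A=A_D$. By (AB1), a nonzero finitely presented $A$-module has a nonzero projective submodule or a submodule in $\mathcal S_D$. Also $A$ has zero socle. So $[A]$, $[\bigoplus_{T\in\mathcal S_D}T]$ and $b_{\rm dif}$ are pairwise disjoint with join $1$. We compute the three corresponding summands of $N_D$.

In the situation of \eqref{eq:noexit}, $N_D$ is the quotient of a module by an essential submodule. It therefore contains no nonzero projective module, and $N_D([A])=0$. Otherwise Proposition~\ref{prop:exit} gives $A^{(\lambda)}\preceq N_D([A])$. Conversely, $N_D([A])$ has an essential submodule which is a direct sum of at most $\lambda$ left ideals. By (F2), $N_D([A])\cong\Env(A^{(\lambda)})$.

For $T\in\mathcal S_D$, the module $D[T]$ is simple by Lemma~\ref{lem:series}(1). So every map $D[T]\to\Env(M)$ lands in $M$, and
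\[\Hom_A(T,N_D)\cong\Hom_L(D[T],\Sigma M)\cong\Ext^1_L(D[T],M).\]
This gives the second summand.

If $e_DM=0$, then $e_D\Env(M)=0$ and $N_D=0$. If $e_DM\neq0$ and $D$ is wild, Proposition~\ref{prop:diffuse} and Lemma~\ref{lem:W} give $N_D(b_{\rm dif})\cong W_D$. If $D$ is a cycle, both of these modules are zero.
\end{proof}

\begin{remark}
A module of countable dimension can thus be injective only if it is annihilated by all wild components and by the ranges of all exits. For the Pr\"ufer module of a basic closed path $c$, this says that $c$ is a maximal cycle, which is the condition in \cite[Theorem 6.4]{AMT19}.
\end{remark}

\section{Completing the proof: the two embeddings}\label{sec:proof}

Fix a component $D$ which is not a sink, and write $A=A_D$. Define $\rho:Le_D\to D[A]$ by $\rho(a)=a\cdot1_A$. Both $D[A]$ and $Le_D/\sum_{\alpha,f}Lf^*\alpha^*$ represent the functor $\soc_D$. Therefore $\rho$ is onto, and
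\begin{equation}\label{eq:ker}
\ker\rho=\bigoplus_{\alpha,f}L(\alpha f)^*=\bigcup_nL\pi_n .
\end{equation}
Here $\alpha$ runs over paths in $D$ and $f$ over exits. The sum is direct because the idempotents $\alpha ff^*\alpha^*$ are orthogonal, and $L(\alpha f)^*\cong Lr(f)$.

For a left ideal $\mathfrak n$ of $A$ we have $D[A/\mathfrak n]=Le_D/P$, where $P=\rho^{-1}(D[\mathfrak n])$. By Lemma~\ref{lem:series}(1), no nonzero submodule of this module is annihilated by $e_D$. So in each of the two propositions it suffices to verify condition $(*)$ of Proposition~\ref{prop:generic}, with $R=L$ and $e=e_D$. Let $U$, $g$ and $P'$ be as in that condition.

\begin{proof}[Proof of Proposition~\ref{prop:exit}]
Here $P=\ker\rho$. Write $g=g_0+g_1$, where $g_1\in P$ and $g_0$ is a linear combination of monomials $\alpha\beta^*$ with both paths in $D$. Then $\rho(g_0)\neq0$. Enlarge $P'$ so that it contains $g_1$ and is a sum of finitely many of the summands in \eqref{eq:ker}.

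For every $m$ we have $1_A=\sum_{|\gamma|=m}\gamma\gamma^*$ in $A$. So some path $\gamma$ of length $m$ in $D$ satisfies $\gamma^*\rho(g_0)\neq0$. For large $m$,
\[\gamma^*g_0=\sum_\beta k_\beta\beta^*\]
is a nonempty sum with $k_\beta\neq0$, over distinct paths $\beta$ in $D$ ending at $r(\gamma)$. The lengths of these paths tend to infinity with $m$.

Let $f$ be an exit with $r(f)M\neq0$. Choose a path $\delta$ in $D$ from $r(\gamma)$ to $s(f)$, and put $a=(\gamma\delta f)^*$. Since $f^*$ annihilates $D[A]$, we have $aU\subseteq P$. Moreover
\[ag=\sum_\beta k_\beta(\beta\delta f)^*+ag_1 .\]
For large $m$, none of the summands $L(\beta\delta f)^*$ occurs in $P'$. Let $\chi$ send one of the generators $(\beta\delta f)^*$ to a nonzero element of $r(f)M$, and let it kill all the other summands in \eqref{eq:ker}. Then $\chi(P')=0$ and $\chi(ag)\neq0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:diffuse}]
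Write $N=A/\mathfrak n$ and $\mathfrak a=\Ann_L(M)$. We first show that $\mathfrak aD[A]=0$.

Suppose not. Then $\mathfrak aD[A]\cap A$ is a nonzero left ideal of $A$. It is two-sided, because right multiplications of $A$ extend to endomorphisms of $D[A]$. As $A$ is simple, $1_A\in\mathfrak aD[A]=\rho(\mathfrak ae_D)$. By \eqref{eq:ker} there are $a\in\mathfrak a$ and $n\geq 1$ with $e_D-a\in L\pi_n$. Multiplying on the right by $e_D-\pi_n$ gives $e_D-\pi_n\in\mathfrak a$. By \eqref{eq:pi}, $r(\alpha)=\alpha^*(e_D-\pi_n)\alpha\in\mathfrak a$ for every path $\alpha$ of length $n$ in $D$. Every vertex of $D$ arises in this way, so $e_DM=0$, a contradiction.

The projective module $P$ is a direct sum of finitely generated modules. After enlarging $P'$ we may assume that $P=P'\oplus P''$. The finitely generated submodule $\rho(P')$ of $D[\mathfrak n]$ is contained in $D[\mathfrak n']$ for some finitely generated left ideal $\mathfrak n'\subseteq\mathfrak n$. Note that $\rho(U)\subseteq A$, and put
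\[I=\{a\in A:\ a\rho(U)\subseteq\mathfrak n\}.\]
Each $a\in I$ lifts to a combination $\tilde a\in e_DLe_D$ of monomials in $D$, and then $\tilde aU\subseteq P$.

Suppose that $(*)$ fails for $U$, $g$ and $P'$. Then for each $a\in I$, the $P''$-component of $\tilde ag$ is killed by all homomorphisms $P''\to M$. Since $P''$ is projective, this component lies in $\mathfrak aP''$, which $\rho$ annihilates by the first step. Hence $I\rho(g)\subseteq D[\mathfrak n']\cap A=\mathfrak n'$. Right multiplication by $\rho(g)$ therefore induces the first map in
\[A/I\longrightarrow A/\mathfrak n'\longrightarrow A/\mathfrak n=N .\]

The module $A/I$ embeds in $N^{\dim U}$, so it is diffuse. Let $G$ be its image in the finitely presented module $A/\mathfrak n'$. Then $G$ is finitely presented. It has no nonzero projective submodule, since such a submodule would lift to $A/I$. By (AB1), $G$ has finite length, so all its quotients are finitely presented. As $N$ is diffuse, the image of $G$ in $N$ is zero. Thus $\rho(g)\in\mathfrak n$, that is, $g\in P$. This contradiction establishes $(*)$.
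\end{proof}

Theorem~\ref{thm:main} is now proved.

\section{The envelopes of Chen simple modules}\label{sec:Chen}

For an infinite path $p$, the Chen module $V_{[p]}$ has as a basis the infinite paths tail equivalent to $p$. An edge acts by adding an initial edge, and a ghost edge by deleting one. This module is simple \cite{Chen}. For such modules the remaining multiplicities at a wild component can be computed as well.

\begin{proposition}\label{prop:mu}
Let $D$ be wild and let $M$ have countable dimension. Suppose that $M$ has a quotient $V$ with $e_DV\neq0$, where $V$ is a Chen module or a finitely presented simple module. Then $\mu_T=\aleph_0$ for every $T\in\mathcal S_D$.
\end{proposition}

\begin{proof}
Call an $O$-module \emph{nil} if each element is killed by all sufficiently long ghost paths. A nil module is a union of finite-dimensional modules whose composition factors are the one-dimensional modules $S_u$, $u\in E^0$.

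By (AB2), applied to $D$, the module $T$ is induced from a finite-dimensional module $T_0$ over the ghost path algebra of $D$. By flatness we may take $T_0$ simple, and it is not nil. Extend $T_0$ by zero to an $O$-module. Then $D[T]\cong L\otimes_OT_0$ by Lemma~\ref{lem:series}(3). There are no nonzero maps from $T_0$ to nil modules, and $T/T_0$ is nil. So $\End(T)\cong\End_O(T_0)$ has finite dimension. Flatness gives $\Ext^1_L(D[T],-)\cong\Ext^1_O(T_0,-)$, and this space has countable dimension when evaluated at $M$. The functor is right exact, so it suffices to show that $\Ext^1_O(T_0,V)$ has infinite dimension.

We claim that $V$ has an $O$-submodule $V_0$ such that $V/V_0$ is nil and $u(V/V_0)$ has infinite dimension for all $u\in D^0$. As in Lemma~\ref{lem:Phi}, there are closed paths $g_0,g_1,\dots$ based at $u$, none an initial segment of another. If $V$ is finitely presented, take for $V_0$ the image of the finite-dimensional module from which it is induced. Then $uV\supseteq\bigoplus_ig_iV$ has infinite dimension. If $V=V_{[p]}$, we may assume that $p$ starts in $D$, and we let $V_0$ be the span of the tails of $p$. For a path $\alpha$ from $u$ to $s(p)$, the paths $g_i\alpha p$ are distinct. Only finitely many of them are tails of $p$: if one is, then $p$ is periodic and has finitely many tails. This proves the claim.

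Put $t_u=\dim uT_0$. The Euler form of the path algebra $O$ gives, for $u\in D^0$,
\[\dim\Ext^1_O(T_0,S_u)=\sum_{e\in D^1,\ r(e)=u}t_{s(e)}-t_u .\]
Suppose that all these numbers vanish. Then $t_{r(e)}\geq t_{s(e)}$ for every $e\in D^1$, so $t$ is a positive constant on $D^0$. Summing over $u$ gives $|D^1|=|D^0|$, which is impossible for a wild component. So $\Ext^1_O(T_0,S_u)\neq0$ for some $u\in D^0$.

The functor $\Ext^1_O(T_0,-)$ is exact on nil modules and commutes with direct limits. Hence $\Ext^1_O(T_0,V/V_0)$ has infinite dimension, and it is a quotient of $\Ext^1_O(T_0,V)$.
\end{proof}

\begin{corollary}\label{cor:pis}
Let $L=L_K(E)$ be purely infinite simple, with $E$ finite, and let $D$ be the unique component of $E$. If $M$ is a Chen module or a nonzero finitely presented module, then
\[\Env(M)/M\ \cong\ \Env(L)/L\ \cong\ D\Big[\Big[\Env\Big(\bigoplus_{T\in\mathcal S_D}T^{(\aleph_0)}\Big)\oplus W_D\Big]\Big].\]
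\end{corollary}

\begin{proof}
The component $D$ is wild and has no exits, and $e_D$ annihilates no nonzero module. By (AB1), a nonzero finitely presented module either has a finitely presented simple quotient or is projective. In the second case it maps onto a Chen module, because $L$ is simple. Now apply Theorem~\ref{thm:main} and Proposition~\ref{prop:mu}, to $M$ and to $L$.
\end{proof}

\begin{example}
Let $E$ be the rose with two petals, $c$ one of its loops, and $V=V_{[c^\infty]}$. Here $D=E$, so
\[\Env(V)/V\ \cong\ \Env\Big(\bigoplus_{T\in\mathcal S_E}T^{(\aleph_0)}\Big)\oplus W_E .\]
In this quotient each finitely presented simple module occurs $\aleph_0$ times in the socle, and every other simple module occurs $|K|^{\aleph_0}$ times. In particular the quotient is an injective cogenerator. The same quotient is obtained from every infinite path in $E$, rational or not.
\end{example}

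\end{document}
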